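\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\A{\mathbf{A}}
\def\E{\mathbf{E}}
\def\Kb{\overline{K}}
\def\Gb{\overline{\Gamma}}
\def\Ub{\overline{U}}
\def\Cb{\overline{C}}
\def\Qtr{\Q^{\mathrm{tr}}}
\def\Qab{\Q^{\mathrm{ab}}}
\def\Ac{\mathcal{A}}
\def\Cc{\mathcal{C}}
\def\Hc{\mathcal{H}}
\def\Kc{\mathcal{K}}
\def\Tc{\mathcal{T}}

\begin{document}

\title{Lifting covers over pseudo real closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regular inverse Galois problem for profinite groups. Let $K$ be a field of characteristic zero that is pseudo algebraically closed or, more generally, pseudo real closed. We prove that all countably based profinite groups are Galois groups of regular extensions of $K(T)$ if and only if $K(\mu_{\ell^\infty})/K$ is finite for every prime $\ell$. In particular, all these groups are regular over the field of totally real algebraic numbers.

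The proof rests on a finite criterion: a cover of the line that solves one explicit embedding problem solves all finite embedding problems, split or not.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A profinite group is said to be \emph{regular} over a field $K$ if it is the Galois group of an extension of $K(T)$ in which $K$ is algebraically closed. The profinite form of the regular inverse Galois problem asks over which fields all countably based profinite groups are regular. It is enough to realize the free profinite group of countable rank, and P.~D\`ebes and B.~Deschamps call such fields \emph{regularly $\psi$-free} (\emph{cf.}~\cite{DD}). In characteristic zero there is a classical necessary condition: if $\Z_\ell$ is regular over $K$, then $K(\mu_{\ell^\infty})/K$ is finite. Further obstructions, over finitely generated fields, were found by A.~Cadoret (\emph{cf.}~\cite{Cad}).

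For finite groups, the problem has been solved over the fields whose varieties have many rational points. M.~Fried and H.~V\"olklein treated pseudo algebraically closed (PAC) fields of characteristic zero in~\cite{FV}, and P.~D\`ebes and M.~Fried treated the field $\Qtr$ of totally real algebraic numbers in~\cite{DF}. F.~Pop covered all large fields in~\cite{Pop}, by specializing covers built over $K(\!(X)\!)$ with the patching method of D.~Harbater~\cite{Har}. These arguments do not pass to the limit. An infinite tower of covers cannot be specialized in this way, and the embedding problems solved in~\cite{Pop} are split, which does not suffice to build a group such as $\Z_\ell$.

As far as we know, the fields of characteristic zero that have been shown to be regularly $\psi$-free all come from two sources. Real closed and algebraically closed fields are handled by Riemann's existence theorem. Henselian fields of residue characteristic zero that contain all roots of unity, such as $\Qab(\!(X)\!)$, are handled in~\cite{DD} by patching infinitely many cyclic covers. Neither source gives an algebraic extension of $\Q$ that is not real closed or algebraically closed.

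\bigskip

In this text, we solve the problem for all pseudo real closed fields of characteristic zero, a class that contains both the PAC fields and $\Qtr$. Over such a field, the condition on roots of unity is the only one (\emph{cf.} Theorem~\ref{main}).

Section~\ref{strategy} recalls the proof over a real closed field. There, a well-chosen cover can be lifted step by step along any tower of finite groups.

In Section~\ref{prc}, we carry this out over a pseudo real closed field, where a cover chosen at one step may admit no lift at the next. We attach to each finite group $G$ a finite extension $G^{\sharp\sharp}$ of $G$ and show that a $G$-cover that lifts to $G^{\sharp\sharp}$ lifts to every finite extension of $G$. Since this condition involves a single finite group, it can itself be handed on to the next step. Keeping the decomposition groups in a liftable form is an idea that goes back to the Scholz--Reichardt theorem (\emph{cf.}~\cite{Topics}, Chapter~2). Using a central extension to single out a rational component of a Hurwitz space is an idea of~\cite{FV}. We need it in a relative form, where a given cover and its branch points stay fixed. The corresponding version of the Conway--Parker theorem is proved in Appendix~\ref{CP}, and the facts we use about Hurwitz spaces are stated in Appendix~\ref{hurwitz}.

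\bigskip

\noindent\textbf{Notation}

All fields have characteristic zero, and homomorphisms of profinite groups are continuous. We write $\Gamma_K$ for the absolute Galois group of a field $K$, $\chi:\Gamma_K\to\hat\Z^\times$ for the cyclotomic character and $\chi_\ell$ for its $\ell$-adic component. We let $\Sigma(K)$ be the set of primes $\ell$ for which $K(\mu_{\ell^\infty})/K$ is finite, that is, for which $\chi_\ell$ has finite image. A $\Sigma$-group is a finite group whose order has all its prime factors in $\Sigma$.

\section{Lifting strategy}\label{strategy}

Let $K$ be a field. Put $\Gamma=\Gamma_{K(T)}$ and $\Gb=\Gamma_{\Kb(T)}$, and fix a compatible system of primitive roots of unity in $\Kb$. By a \emph{place} we mean a place $w$ of the algebraic closure of $K(T)$ above a point of $\P^1(\Kb)$. It has a decomposition group $\Delta_w\subset\Gamma$ and an inertia group $I_w\simeq\hat\Z(1)$, with a distinguished generator $\tau_w$. For $\gamma\in\Gamma$, we have $\gamma\tau_w\gamma^{-1}=\tau_{\gamma w}^{\chi(\gamma)}$.

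We view the algebraic closure of $K(T)$ inside the field of Puiseux series in $1/T$ over $\Kb$. This singles out a place $\infty$, and the action on coefficients gives a section $s:\Gamma_K\to\Gamma$ with $\Delta_\infty=I_\infty\rtimes s(\Gamma_K)$.

\begin{defi}
A \emph{marked realization} of a profinite group $G$ over $K$ is a homomorphism $\varphi:\Gamma\to G$ that is trivial on $\Delta_\infty$ and satisfies $\varphi(\Gb)=G$.
\end{defi}

Such a homomorphism defines a regular Galois extension of $K(T)$ with group $G$, contained in $K(\!(1/T)\!)$.

The group $\Gamma_K$ acts on the homomorphisms $\psi:\Gb\to G$ that are unramified at $\infty$, by $(\sigma\psi)(x)=\psi(s(\sigma)^{-1}x\,s(\sigma))$. This action satisfies the branch cycle formula
\begin{equation}\label{bcl}
(\sigma\psi)(\tau_{s(\sigma)w})=\psi(\tau_w)^{1/\chi(\sigma)}.
\end{equation}
If $\psi$ is surjective and fixed by $\Gamma_K$, it extends uniquely to a marked realization, because $\Gamma=\Gb\rtimes s(\Gamma_K)$.

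Over a real closed field, marked realizations without real branch points are described by the following result.

\begin{prop}[\cite{KN}, \cite{DR}]\label{real}
Let $R$ be a real closed field and $S$ a finite set of non-real closed points of $\P^1_R$. The Galois group of the largest Galois extension of $R(T)$ that is unramified outside $S$ and totally split at $\infty$ is the free profinite product of the groups $I_{w(P)}$, $P\in S$, for a suitable choice of a place $w(P)$ above each $P$.
\end{prop}

For $R=\R$, this group is the profinite completion of the fundamental group of the closed disc $\P^1(\C)/\text{conjugation}$, punctured at $S$. The general case is obtained from this one by Tarski's principle.

Let $G'\to G$ be a surjection of finite groups and $\varphi$ a marked realization of $G$ over $R$ with no real branch point. Let $S$ consist of its branch points and of one more non-real point for each element of the kernel. Lift $\varphi$ arbitrarily on the free factors attached to the old points, and send the generators of the other factors to the elements of the kernel. We obtain a marked realization of $G'$ that lifts $\varphi$ and again has no real branch point. Repeating the process gives the classical statement.

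\begin{thm}
Every countably based profinite group is regular over every real closed field.
\end{thm}

Over other fields, the residue fields of the branch points have Galois groups of their own, and these can prevent any lifting. Suppose, for instance, that $K$ contains all roots of unity and that a $(\Z/2\Z)^2$-cover has a branch point whose decomposition group is the whole group. Since $I_w$ is central in $\Delta_w$, the cover does not lift to the quaternion group. Moreover, the Galois group is no longer a free product of local groups, so that local lifts do not assemble by themselves.

\bigskip

We shall proceed in three steps.
\begin{enumerate}
\item Show that a lift to one explicit finite group removes all local obstructions.
\item Starting from local lifts, add branch points so as to obtain a geometrically irreducible family of global lifts.
\item Find a rational point on this family, and start again.
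\end{enumerate}

\section{Profinite inverse Galois problem over a pseudo real closed field}\label{prc}

A field $K$ is \emph{pseudo real closed} (PRC) if every smooth geometrically irreducible $K$-variety that has a point over each real closure of $K$ has a $K$-point. The PRC fields that are not formally real are exactly the PAC fields. The class of PRC fields is elementary and stable under algebraic extensions (\emph{cf.}~\cite{Pre}), and the absolute Galois group of a PAC field is projective (\emph{cf.}~\cite{FJ}, Theorem~11.6.2).

In Subsections~\ref{local} to~\ref{global}, we let $K$ be a countable PRC field and we embed $\Kb$ in $\C$. The countability assumption will be removed in Subsection~\ref{conclusion}.

\subsection{Local lifting at the branch points}\label{local}

\begin{defi}
Let $G$ be a finite group of order $e$. Let $F$ be the free group on the set $G$ and $M$ the kernel of $F\to G$. We put
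\[
M^\sharp=[M,M]\,M^e \quad\text{and}\quad G^\sharp=F/M^\sharp,
\]
and we write $G^{\sharp\sharp}$ for $(G^\sharp)^\sharp$.
\end{defi}

The group $G^\sharp$ is finite and maps onto $G$, and its order has the same prime factors as $e$.

\begin{lem}\label{sharp}
Let $\rho:\Delta\to G$ be a homomorphism from a profinite group that lifts to $G^\sharp$, and let $\Delta_1$ be a closed subgroup of $\Delta$. Then $\rho|_{\Delta_1}$ lifts to every extension of $\rho(\Delta_1)$ by a finite abelian group of exponent dividing $e$.
\end{lem}
\begin{proof}
The preimage $F_1$ of $\rho(\Delta_1)$ in $F$ is free, so $F_1\to\rho(\Delta_1)$ lifts to the given extension. This lift sends $M$ into the abelian kernel and therefore kills $M^\sharp$. Compose it with the lift $\Delta_1\to F_1/M^\sharp$.
\end{proof}

\begin{defi}
A homomorphism $\rho:\Delta\to G$ is \emph{liftable} if it factors through a projective profinite group.
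\end{defi}

A liftable homomorphism lifts along every surjection from a profinite group onto~$G$.

\medskip

For the rest of this subsection, let $G$ be a $\Sigma(K)$-group and $k$ a finite extension of $K$. Put $\Delta=\Gamma_{k(\!(z)\!)}=I\rtimes\Gamma_k$, where $I=\hat\Z(1)$. \textbf{We fix a homomorphism $\boldsymbol{\rho:\Delta\to G}$ that is non-trivial on $\boldsymbol I$ and lifts to $\boldsymbol{G^\sharp}$.} Let $D=\rho(\Delta)$ and let $S$ be the set of primes that divide the order of $\rho(I)$.

\begin{lem}\label{sylow}
Let $\ell\in S$ and let $\Delta_\ell$ be an $\ell$-Sylow subgroup of $\Delta$. Then $\chi_\ell$ is trivial on $\Delta_\ell$ and the group $P=\rho(\Delta_\ell)$ is cyclic.
\end{lem}
\begin{proof}
The group $\Delta_\ell$ contains $\Z_\ell(1)$. Choose $\tau\in\Z_\ell(1)$ such that $\rho(\tau)$ has order $\ell$. The subgroup $Z=\langle\rho(\tau)\rangle$ is normal in $D$, hence central in the $\ell$-group $P$.

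Let $\gamma\in\Delta_\ell$ and let $\Delta_1$ be the closed subgroup generated by $\tau$ and $\gamma$. The group $\rho(\Delta_1)$ is abelian, so it has a character $\theta$ with values in some $\Z/\ell^c\Z$ such that $\theta(\rho(\tau))\ne0$. By Lemma~\ref{sharp}, $\theta\circ\rho$ lifts to $\theta':\Delta_1\to\Z/\ell^{c+1}\Z$, and $\theta'(\tau)$ has order $\ell^2$. The relation $\gamma\tau\gamma^{-1}=\tau^{\chi_\ell(\gamma)}$ then gives $\chi_\ell(\gamma)\equiv1\bmod\ell^2$. Now $\chi_\ell$ has finite image and $1+\ell^2\Z_\ell$ is torsion-free. Hence $\chi_\ell(\gamma)=1$, and $\tau$ is central in $\Delta_\ell$.

Let $d$ be the minimal number of generators of $P$. Write $P=F_d/R$ with $F_d$ free of rank $d$, and put $P'=F_d/[R,R]R^\ell$. By Lemma~\ref{sharp}, $\rho|_{\Delta_\ell}$ lifts to $P'$. The lift is surjective, since the $\ell$-groups $P$ and $P'$ have the same Frattini quotient. The image of $\tau$ is thus central in $P'$, and so the preimage $Z'$ of $Z$ in $P'$ is abelian. By Schreier's formula, $Z'$ is generated by $1+(d-1)|P|/\ell$ elements, while its subgroup $R/[R,R]R^\ell$ has rank $1+(d-1)|P|$. This forces $d=1$.
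\end{proof}

Let $\tilde D\to D$ be the universal Frattini cover of $D$ (\emph{cf.}~\cite{FJ}, \S22.6). The group $\tilde D$ is projective and finitely generated. The kernel lies in its Frattini subgroup and is therefore pronilpotent.

\begin{lem}\label{frattini}
For $\ell\in S$, the $\ell$-Sylow subgroups of $\tilde D$ are procyclic.
\end{lem}
\begin{proof}
Keep the notation $Z\subset P$ of the previous proof. The centralizer of $Z$ in $D$ is a normal subgroup that contains the Sylow subgroup $P$. An automorphism of $P$ of order prime to $\ell$ that fixes $Z$ pointwise is trivial. By Burnside's theorem, the centralizer of $Z$ thus has a normal $\ell$-complement $O$, which is normal in $D$. We then have $D/O=P\rtimes J$, with $J$ of order prime to $\ell$, and the action of $J$ on $P$ lifts to $\Z_\ell$. The group
\[
D_1=D\times_{D/O}(\Z_\ell\rtimes J)
\]
maps onto $D$ and has $\Z_\ell$ as an $\ell$-Sylow subgroup.

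Since $\mathrm{cd}_\ell(D_1)\le1$, every extension of $D_1$ by a pro-$\ell$ group splits (\emph{cf.}~\cite{CG}, I.3.4). The pronilpotent kernel of the universal Frattini cover $\tilde D_1\to D_1$ therefore has trivial $\ell$-part, and $\Z_\ell$ is an $\ell$-Sylow subgroup of $\tilde D_1$. Finally, $\tilde D_1\to D$ lifts to $\tilde D$, and this lift is surjective by the Frattini property.
\end{proof}

\begin{prop}\label{proplocal}
The field $k$ is not formally real and $\rho$ is liftable.
\end{prop}
\begin{proof}
Suppose that $k$ is formally real. Then $\Gamma_k\subset\Delta$ contains an involution $c$, and $\chi(c)=-1$. We have $\rho(c)=1$, for otherwise Lemma~\ref{sharp} would lift the isomorphism $\langle c\rangle\to\Z/2\Z$ to $\Z/4\Z$. Since $c$ acts on $I$ by inversion, $\rho(I)$ has order $2$. So $2\in S$, and $\chi_2(c)=-1$ contradicts Lemma~\ref{sylow}.

The field $k$ is therefore PAC, and the $\ell$-Sylow subgroups of $\Gamma_k$ are free pro-$\ell$ groups. The homomorphism $\rho$ factors through $\Delta'=\Delta/\prod_{\ell\notin S}\Z_\ell(1)$. We show that $\Delta'\to D$ lifts to $\tilde D$.

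Write $\tilde D$ as the limit of a sequence of finite quotients $D_n$, where $D_0=D$ and each $D_{n+1}\to D_n$ has an elementary abelian kernel. Suppose given a lift $\rho_n:\Delta'\to D_n$, and let the kernel $A$ of $D_{n+1}\to D_n$ be an $\ell$-group. The obstruction to lifting $\rho_n$ lies in $H^2(\Delta',A)$, and restriction to an $\ell$-Sylow subgroup $\Delta'_\ell$ is injective on this group. It is thus enough to lift $\rho_n|_{\Delta'_\ell}$.

If $\ell\notin S$, the group $\Delta'_\ell$ is free pro-$\ell$ and the lift exists. If $\ell\in S$, it is the direct product of $\Z_\ell$ and a free pro-$\ell$ group, by Lemma~\ref{sylow}, and its image in $D_n$ is cyclic, by Lemma~\ref{frattini}. Treating the two factors separately, we see that $\rho_n|_{\Delta'_\ell}$ factors through $\Z_\ell$. Hence it lifts to $D_{n+1}$.
\end{proof}

\subsection{Construction of a central extension}\label{central}

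Let $G'\to G$ be a surjection of finite groups, with kernel $N$. Let $U$ be the group generated by symbols $[n]$, $n\in N$, subject to the relations
\begin{align}
[n][n']&=[nn'n^{-1}][n] &&\text{for } n,n'\in N,\label{rel1}\\
[n_1]\cdots[n_j]&=[hn_1h^{-1}]\cdots[hn_jh^{-1}] &&\text{for } h\in G' \text{ and } n_1\cdots n_j=1.\label{rel2}
\end{align}
This is a relative version of the group that carries the lifting invariant (\emph{cf.}~\cite{FV}, Appendix, and~\cite{Wood}). The group $G'$ acts on $U$ by $h\cdot[n]=[hnh^{-1}]$, and $[n]\mapsto n$ defines an equivariant surjection $U\to N$. Let $C$ be its kernel. Let $\Cc$ be the set of $G'$-conjugacy classes contained in $N$, and let $\deg:U\to\Z^{\Cc}$ be the homomorphism that sends $[n]$ to the basis vector indexed by the class of $n$.

\begin{lem}\label{U}
\begin{enumerate}[\it i)]
\item Conjugation by an element of $U$ coincides with the action of its image in $N$. The group $C$ is central, finitely generated and fixed pointwise by $G'$.
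\item The kernel of $\deg$ is $[U,G']$, and it is finite.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion follows from~\eqref{rel1} and shows that $C$ is central. It has finite index in $U$, so it is finitely generated. The elements $[n]^{|N|}$ lie in $C$ and are fixed by $G'$, by~\eqref{rel2}. Up to a product of powers of these, any element of $C$ can be written $[n_1]\cdots[n_j]$ with $n_1\cdots n_j=1$, so it is fixed as well.

The group $U/[U,G']$ is generated by the images of the $[n]$, which commute and depend only on the class of $n$. Hence $\deg$ identifies it with $\Z^\Cc$. In $U\rtimes G'$, the subgroup $C$ is central and of finite index. By Schur's theorem, the derived subgroup of $U\rtimes G'$ is finite, and it contains $[U,G']$.
\end{proof}

In general, $U\to N$ need not be the restriction of a central extension of $G'$. The obstruction is the class in $H^3(G,C)$ of the crossed module $U\to G'$. The next result says that it vanishes on $G^\sharp$, whatever $G'$ may be.

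\begin{prop}\label{E}
There are an exact sequence $1\to U\to\E\to G^\sharp\to1$ and a homomorphism $\E\to G'$ over $G$, extending $U\to N$, such that $\E$ acts on $U$ by conjugation through $G'$.
\end{prop}
\begin{proof}
Lift $F\to G$ to a homomorphism $F\to G'$. It makes $F$ act on $U$ and it maps $M$ to $N$. Since $M$ is free, $M\to N$ has lifts to $U$, and they form a torsor under $\mathrm{Hom}(M,C)=\mathrm{Hom}(M^{\mathrm{ab}},C)$, which we write additively. The group $F$ acts on this torsor by $(fv)(m)=f\cdot v(f^{-1}mf)$. By Lemma~\ref{U}, $M$ acts trivially, so $G$ acts.

Choose a lift $v_0$, and put $\delta_g=gv_0-v_0$ and $\lambda=\sum_{g\in G}\delta_g$. From $\delta_{gh}=\delta_g+g\delta_h$, we get
\[
g\lambda-\lambda=-e\,\delta_g, \qquad\text{where } e=|G|.
\]
The group $M^{\mathrm{ab}}$ is torsion-free and the image of $M^\sharp$ in it is $eM^{\mathrm{ab}}$. Division by $e$ thus defines an $F$-equivariant homomorphism $\pi:M^\sharp\to M^{\mathrm{ab}}$, and $\delta_g|_{M^\sharp}=e\,\delta_g\circ\pi$. It follows that
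\[
v=v_0|_{M^\sharp}+\lambda\circ\pi
\]
is an $F$-equivariant lift of $M^\sharp\to N$ to $U$.

An element $m$ of $M^\sharp$ acts on $U$ as conjugation by $v(m)$. The pairs $(v(m)^{-1},m)$, $m\in M^\sharp$, therefore form a subgroup of $U\rtimes F$ that centralizes $U$. It is normalized by $F$, since $v$ is equivariant. It meets $U$ trivially and is killed by $U\rtimes F\to G'$. We take $\E$ to be the quotient of $U\rtimes F$ by this subgroup.
\end{proof}

Put $H=G'\times_G G^\sharp$, which is an extension of $G^\sharp$ by $N$. The map $\E\to H$ is surjective and its kernel is the central subgroup $C$. Choose a torsion-free subgroup $C_0$ of finite index in $C$, and put
\[
E=\E/C_0,\qquad \Ub=U/C_0,\qquad \Cb=C/C_0.
\]
These groups are finite. Since the kernel of $\deg$ is finite, it meets $C_0$ trivially. Hence
\begin{equation}\label{determined}
\text{an element of $U$ is determined by its degree and its image in $\Ub$.}
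\end{equation}

\begin{defi}
Let $a\in\Ub$ and let $\mu\ge1$ be an integer. A family of $r=1+\mu|\Ub|$ elements of $\Ub$ has \emph{type $(a,\mu)$} if, up to order and up to conjugating each term in $E$, it consists of $a$ and of $\mu$ copies of every element of $\Ub$.
\end{defi}

\subsection{Adding branch points and descent to the base field}\label{global}

We keep the notation of Subsection~\ref{central}. Let $\varphi$ be a marked realization of $G^\sharp$ over $K$, and let $B\subset\A^1(\Kb)$ be its branch locus, of cardinality $b$. \textbf{We assume that the residue field of each point of $\boldsymbol B$ is not formally real, and that $\boldsymbol{\varphi|_{\Delta_w}}$ is liftable for every place $\boldsymbol w$ above $\boldsymbol B$.}

We first prescribe the inertia above $B$. Let $\hat\E$ and $\hat U$ be the profinite completions of $\E$ and $U$, so that $\hat\E/\hat U=G^\sharp$. Above each closed point of the branch locus, choose a place $w$ and a lift $\varphi_w:\Delta_w\to\hat\E$ of $\varphi|_{\Delta_w}$. For $\gamma\in\Gamma$, choose $\tilde\gamma\in\hat\E$ above $\varphi(\gamma)$, and let $\Psi_{\gamma w}$ be the $\hat U$-conjugacy class of the homomorphism
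\[
I_{\gamma w}\to\hat\E,\qquad x\mapsto\tilde\gamma\,\varphi_w(\gamma^{-1}x\gamma)\,\tilde\gamma^{-1}.
\]
This class does not depend on $\tilde\gamma$. It depends only on the place $\gamma w$, because $\varphi_w$ is defined on the whole stabilizer $\Delta_w$ of $w$. We have thus attached a class $\Psi_w$ to every place $w$ above $B$, and conjugation by $(\gamma,\tilde\gamma)$ carries $\Psi_w$ to $\Psi_{\gamma w}$.

\begin{defi}
A lift $\psi$ of $\varphi|_{\Gb}$ to $\hat\E$ is \emph{adapted} if it is unramified at $\infty$ and $\psi|_{I_w}\in\Psi_w$ for every place $w$ above $B$. Adapted lifts to $E$ are defined in the same way, using the images of the classes $\Psi_w$.
\end{defi}

Taking $\gamma\in\Gb$ and $\tilde\gamma$ above $\psi(\gamma)$, we see that it is enough to check the condition at one place above each point of $B$. Taking $\gamma=s(\sigma)$ and $\tilde\gamma=1$, we see that $\Gamma_K$ permutes the adapted lifts.

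\medskip

Let $\mu$ be a positive multiple of $2|E|$, large enough for Theorem~\ref{thmCP} to apply. This condition depends only on $b$ and on the groups of Subsection~\ref{central}. Put $r=1+\mu|\Ub|$. Choose a set $t\subset\A^1(\Kb)\setminus B$ of $r$ points, made of one point $t_0\in K$ and of $(r-1)/2$ pairs $\xi\pm\sqrt{-1}$ with $\xi\in K$. It is stable under $\Gamma_K$.

Choose standard generators $x_1,\dots,x_{b+r}$ of $\pi_1(\P^1(\C)\setminus(B\cup t),\infty)$, with product $1$, such that $x_1,\dots,x_b$ go around the points of $B$ and $x_{b+1}$ goes around $t_0$. In the profinite completion, each $x_i$ is the image of $\tau_{w_i}$ for some place $w_i$. For $i\le b$, the values at $\tau_{w_i}$ of the members of $\Psi_{w_i}$ form a $\hat U$-conjugacy class $\hat\Kc_i$ in $\hat\E$. Let $\Kc_i$ be its image in $E$. The images of $\Kc_1,\dots,\Kc_b$ in $G^\sharp$ generate that group and have product~$1$.

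\begin{lem}\label{lema}
There are elements $g_i\in\Kc_i$ and $a\in\Ub$ such that $g_1\cdots g_b\,a\in[\Ub,E]$ and $a^{\chi(\sigma)}=a$ for all $\sigma\in\Gamma_K$. If $K$ is formally real, we may take $a=1$.
\end{lem}
\begin{proof}
The degree extends to a homomorphism $\hat U\to\hat\Z^\Cc$ that is invariant under conjugation by $\hat\E$. Choose $\hat g_i\in\hat\Kc_i$, and put $p=\hat g_1\cdots\hat g_b\in\hat U$ and $\alpha=\deg(p)$. Replacing $\hat g_i$ by a $\hat U$-conjugate multiplies $p$ by an element of degree $0$. So $\alpha$ does not depend on these choices.

The values $\psi(x_i)=\hat g_i$ for $i\le b$, $\psi(x_{b+1})=p^{-1}$ and $\psi(x_i)=1$ for $i>b+1$ define an adapted lift $\psi$ that is unramified outside $B\cup\{t_0\}$. For $\sigma\in\Gamma_K$, the lift $\sigma\psi$ has the same two properties, so $(\sigma\psi)(x_{b+1})$ has degree $-\alpha$. By~\eqref{bcl}, this degree is also $-\alpha/\chi(\sigma)$. Hence $\chi(\sigma)\alpha=\alpha$.

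Let $\Sigma_0$ be the set of primes $\ell$ for which $\chi_\ell$ is trivial. Since $\Z_\ell^\Cc$ is torsion-free, the $\ell$-component of $\alpha$ vanishes for $\ell\notin\Sigma_0$. By Lemma~\ref{U}, the map $\hat U\to\Ub/[\Ub,E]$ factors through the degree, so the image of $p$ generates a $\Sigma_0$-group. We take for $g_i$ the image of $\hat g_i$ in $E$, and for $a$ the $\Sigma_0$-primary part of the image of $p^{-1}$ in $\Ub$. If $K$ is formally real, then $\Sigma_0$ is empty and $a=1$.
\end{proof}

Let $\Ac$ be the set of adapted lifts $\psi:\Gb\to E$ that are unramified outside $B\cup t$ and for which $(\psi(x_{b+1}),\dots,\psi(x_{b+r}))$ has type $(a,\mu)$.

\begin{lem}\label{lemA}
The set $\Ac$ is non-empty and stable under $\Gamma_K$. For each real closure $R\subset\Kb$ of $K$, it contains an element fixed by $\Gamma_R$.
\end{lem}
\begin{proof}
Raising to the power $1/\chi(\sigma)$ permutes $\Ub$ and fixes $a$. Stability thus follows from~\eqref{bcl}.

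By Lemma~\ref{lema}, we can write $(g_1\cdots g_b\,a)^{-1}=y_1y_1'\cdots y_jy_j'$, where $y_i\in\Ub$, each $y_i'$ is conjugate to $y_i^{-1}$ in $E$, and $j\le|E|\le\mu/2$. Take $\mu/2$ pairs $(y,y^{-1})$ for each $y\in\Ub$. Put $(y_1,y_1^{-1}),\dots,(y_j,y_j^{-1})$ first, and replace them by $(y_1,y_1'),\dots,(y_j,y_j')$. Preceded by $g_1,\dots,g_b,a$, these pairs form a tuple with product $1$, which defines an element of~$\Ac$.

Let $R$ be a real closure of $K$, so that $a=1$. No point of $B$ or of $t\setminus\{t_0\}$ is defined over $R$. Apply Proposition~\ref{real} to the corresponding closed points of $\P^1_R$. We define a homomorphism from the resulting free product to $E$, one factor at a time. On a factor $I_w$ with $w$ above $B$, we use a member of $\Psi_w$. We send the generators $\tau_w$ of the $\mu|\Ub|/2$ other factors to elements of $\Ub$, using each element $\mu/2$ times. This homomorphism lifts $\varphi|_{\Gamma_{R(T)}}$, since it does so on each factor.

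Its restriction $\psi$ to $\Gb$ is fixed by $\Gamma_R$. It satisfies $\psi|_{I_w}\in\Psi_w$ above one point of each conjugate pair in $B$, hence above both. By~\eqref{bcl}, each conjugate pair in $t$ contributes the classes of some $y$ and of $y^{-1}$. The point $t_0$ contributes $a=1$. Hence $\psi\in\Ac$.
\end{proof}

\begin{thm}\label{thmglobal}
Under the assumptions of this subsection, $\varphi$ lifts to a marked realization of $H$. In particular, the marked realization of $G$ induced by $\varphi$ lifts to a marked realization of $G'$.
\end{thm}
\begin{proof}
Let $\Hc$ be the smooth $K$-variety of Corollary~\ref{corhurwitz}, attached to $H$, $B$ and $r$. Composing the elements of $\Ac$ with $E\to H$, we obtain a non-empty $\Gamma_K$-stable set of points of $\Hc(\Kb)$ above $t$. By Theorem~\ref{thmCP}, their tuples are all equivalent, so these points lie on a single geometric component $\mathcal Z$ of $\Hc$. This component is then stable under $\Gamma_K$, and it is a smooth geometrically irreducible $K$-variety.

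By Lemma~\ref{lemA}, $\mathcal Z$ has a point over each real closure of $K$. Since $K$ is PRC, it has a $K$-point. This point gives a homomorphism $\psi:\Gb\to H$, unramified at $\infty$ and fixed by $\Gamma_K$. The homomorphisms coming from $\Ac$ lift $\varphi|_{\Gb}$ and are surjective, by Theorem~\ref{thmCP}. By Corollary~\ref{corhurwitz}, the same is true of $\psi$. So $\psi$ extends to a marked realization of $H$. This realization lifts $\varphi$, as both are trivial on $s(\Gamma_K)$.
\end{proof}

\subsection{Conclusion and applications}\label{conclusion}

We now combine the local and global statements.

\begin{thm}\label{criterion}
Let $K$ be a PRC field and $G$ a $\Sigma(K)$-group. Let $\varphi$ be a marked realization of $G$ over $K$ that lifts to a marked realization of $G^{\sharp\sharp}$. Let $\mathcal G\to G$ be a surjection, where $\mathcal G$ is either a finite group or a countably based pro-$\Sigma(K)$ group. Then $\varphi$ lifts to a marked realization of $\mathcal G$.
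\end{thm}
\begin{proof}
The given realization of $G^{\sharp\sharp}$ is defined over a countable elementary subfield $K_0$ of $K$. The field $K_0$ is PRC, we have $\Sigma(K_0)=\Sigma(K)$, and marked realizations are preserved by extension of scalars. We may therefore assume that $K$ is countable.

Let $\varphi^\sharp$ be the induced marked realization of the $\Sigma(K)$-group $G^\sharp$. Its restriction to the decomposition group at any of its branch points lifts to $G^{\sharp\sharp}$. By Proposition~\ref{proplocal}, $\varphi^\sharp$ satisfies the assumptions of Subsection~\ref{global}. Theorem~\ref{thmglobal} then gives the result when $\mathcal G$ is finite.

In the second case, write $\mathcal G=\varprojlim G_n$, where the $G_n$ are $\Sigma(K)$-groups, the transition maps are surjective and $G_0=G$. Put $\varphi_0=\varphi$. Suppose we have a marked realization $\varphi_n$ of $G_n$ that lifts to a marked realization of $G_n^{\sharp\sharp}$. By the finite case, applied to the surjection $G_{n+1}^{\sharp\sharp}\to G_n$, it lifts to a marked realization of $G_{n+1}^{\sharp\sharp}$. Let $\varphi_{n+1}$ be the induced realization of $G_{n+1}$. It lifts $\varphi_n$ and satisfies the same hypothesis. The limit of the $\varphi_n$ is trivial on $\Delta_\infty$ and maps $\Gb$ onto a dense, hence onto the whole, subgroup $\mathcal G$.
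\end{proof}

\begin{thm}\label{main}
Let $K$ be a PRC field of characteristic zero and $\Sigma$ a set of primes. The following assertions are equivalent:
\begin{enumerate}[\it i)]
\item every countably based pro-$\Sigma$ group is regular over $K$;
\item for every $\ell\in\Sigma$, the group $\Z_\ell$ is regular over $K$;
\item for every $\ell\in\Sigma$, the extension $K(\mu_{\ell^\infty})/K$ is finite.
\end{enumerate}
In particular, $K$ is regularly $\psi$-free if and only if $K(\mu_{\ell^\infty})/K$ is finite for every prime~$\ell$.
\end{thm}
\begin{proof}
Clearly \emph{i)} implies \emph{ii)}. That \emph{ii)} implies \emph{iii)} is classical and holds over any field of characteristic zero. Indeed, a homomorphism $\Gamma\to\Z_\ell$ that is surjective on $\Gb$ is non-trivial on some $\tau_w$, since $\P^1_{\Kb}$ is simply connected. The group $\Z_\ell$ is abelian and torsion-free, so $\chi_\ell$ is trivial on $\Delta_w$, whose image in $\Gamma_K$ is open.

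Finally, \emph{iii)} implies \emph{i)} by Theorem~\ref{criterion} applied to the trivial group $G$, for which $G^{\sharp\sharp}$ is also trivial.
\end{proof}

Here are two special cases.

\begin{cor}
Every countably based profinite group is regular over $\Qtr$, and hence over every field that contains $\Qtr$.
\end{cor}
\begin{proof}
The field $\Qtr$ is PRC (\emph{cf.}~\cite{MB} and~\cite{Pop}), and $\Qtr(\sqrt{-1})$ contains all roots of unity.
\end{proof}

This applies, for example, to the free profinite groups of finite or countable rank, to all compact $\ell$-adic Lie groups, to the universal Frattini cover of any finite group, and to $\Gamma_\Q$ itself.

\begin{cor}
Every PAC field of characteristic zero that contains all roots of unity is regularly $\psi$-free. In particular, for $n\ge1$ and almost all $(\sigma_1,\dots,\sigma_n)\in\Gamma_{\Qab}^n$, the fixed field of $\sigma_1,\dots,\sigma_n$ in $\overline\Q$ is regularly $\psi$-free.
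\end{cor}
\begin{proof}
The first assertion is contained in Theorem~\ref{main}. The field $\Qab$ is countable and Hilbertian, so almost all these fixed fields are PAC (\emph{cf.}~\cite{FJ}, Theorem~18.6.1).
\end{proof}

\begin{rem}
If $K$ embeds in a $p$-adically closed field, then $\Sigma(K)$ is empty and no $\Z_\ell$ is regular over $K$. The equivalences of Theorem~\ref{main} therefore hold for every field that satisfies a local-global principle with respect to a family of real and $p$-adic closures.
\end{rem}

\begin{rem}
We do not know whether Theorem~\ref{main} holds for all large fields. Our proof does not cover $\Q_p^{\mathrm{ab}}$, nor does it say anything about $\Qab$.
\end{rem}

\appendix

\section{A relative Conway--Parker theorem}\label{CP}

We use the notation of Subsection~\ref{central}. Note that $H$ acts on $N$ through $G'$, so that $\Cc$ is also the set of $H$-conjugacy classes contained in $N$.

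A \emph{word} is a finite sequence of elements of $H$, called letters, each labelled \emph{old} or \emph{new}, the new letters lying in $N$. A \emph{move} replaces two consecutive letters $(x,y)$, at least one of which is new, by $(xyx^{-1},x)$ or by $(y,y^{-1}xy)$. Each letter keeps its label, whether or not it is conjugated. The two kinds of moves are inverse to each other. Two words are \emph{equivalent} if they are related by a sequence of moves. A \emph{tuple} is a word whose old letters come first.

\begin{thm}\label{thmCP}
Let $b\ge0$. For every sufficiently large multiple $\mu$ of $|E|$, the following holds. Let $a\in\Ub$, and let $\Kc_1,\dots,\Kc_b$ be $\Ub$-conjugacy classes in $E$ whose images generate $G^\sharp$. Consider the sequences $(g_1,\dots,g_b;y_1,\dots,y_r)$ with product $1$, where $g_i\in\Kc_i$ and $(y_1,\dots,y_r)$ has type $(a,\mu)$. Their images in $H$, viewed as tuples with $b$ old letters, generate $H$ and are all equivalent.
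\end{thm}

The stabilization argument below follows that of J.~Conway and R.~Parker, as presented in the appendix of~\cite{FV} and in~\cite{Wood}. What has to be added is the treatment of the old letters, which may not cross one another.

\subsection{Blocks}

A \emph{block} is a string of consecutive new letters with product $1$.

\begin{lem}\label{blocks}
A block can be slid to any position in a word without changing any letter. It can also be conjugated by any element of the subgroup generated by the other letters, these remaining unchanged.
\end{lem}
\begin{proof}
Let $\beta$ be a block and $y$ a letter. Moves of the first kind turn $(\beta,y)$ into $(y,\beta)$, since the product of $\beta$ is $1$. They also turn $(y,\beta)$ into $(y\beta y^{-1},y)$. Combining these two operations gives the second assertion.
\end{proof}

\begin{lem}\label{generate}
If the old letters of a word generate $H/N$ and every class in $\Cc$ contains a new letter, then the word generates $H$.
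\end{lem}
\begin{proof}
Let $H_0$ be the subgroup generated by the word and $N_0=H_0\cap N$. The $H$-conjugates of $N_0$ cover $N$. Since $H=NH_0$ and $H_0$ normalizes $N_0$, they are $N$-conjugates. A finite group is not the union of the conjugates of a proper subgroup, so $N_0=N$.
\end{proof}

\subsection{Proof of the theorem}

Every $y\in\Ub$ can be written uniquely as $y=[n]\,c(y)$, where $n$ is its image in $N$ and $c(y)\in\Cb$. The element $c(y)$ is central in $E$ and depends only on the $E$-conjugacy class of $y$. Write $a=[n_0]\,c(a)$.

Put $d=|E|$, and let $\Omega$ be the word of new letters made of $d$ consecutive copies of each element of $N$, in some fixed order. For $k\ge1$, let $\Tc_k$ be the finite set of tuples $(h_1,\dots,h_b;n_1,\dots,n_r)$ that satisfy the following two conditions:
\begin{enumerate}[\it i)]
\item up to order, the $H$-conjugacy classes of $n_1,\dots,n_r$ are those of the letters of $n_0\Omega^k$;
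\item there are lifts $g_i\in\Kc_i$ of the $h_i$ such that $g_1\cdots g_b\,[n_1]\cdots[n_r]=c(a)^{-1}$ in $E$.
\end{enumerate}
If $(y_1,\dots,y_r)$ has type $(a,\mu)$ and $d$ divides $\mu$, then $\prod_j c(y_j)=c(a)$. The tuples in the theorem therefore belong to $\Tc_k$, with $k=\mu|\Cb|/d$. They generate $H$ by Lemma~\ref{generate}.

Moves can be carried out on the lifted sequence $(g_1,\dots,g_b;[n_1],\dots,[n_r])$. They preserve its product and the $\Ub$-conjugacy class of each old letter, and the new letters remain of the form $[n]$. So a tuple equivalent to an element of $\Tc_k$ lies in $\Tc_k$. Since $[n]^d=1$ in $E$, a tuple $\mathbf t$ lies in $\Tc_k$ if and only if $\mathbf t\Omega$ lies in $\Tc_{k+1}$.

\begin{lem}\label{surj}
For $k\ge1$, every element of $\Tc_{k+1}$ is equivalent to $\mathbf t\Omega$ for some $\mathbf t\in\Tc_k$.
\end{lem}
\begin{proof}
We split off the blocks of $\Omega$ on the right, one at a time. Suppose the next block consists of $d$ copies of $n$, and let $m$ be the size of the class of $n$. The remaining tuple has at least $kdm+d$ new letters in this class, so some element $n'$ of the class occurs at least $d$ times. Push $d$ occurrences of $n'$ to the right end of the remaining tuple by moves of the first kind, starting with the rightmost one. They are unchanged and form a block. The other letters still generate $H$, by Lemma~\ref{generate}. By Lemma~\ref{blocks}, we can conjugate this block into $d$ copies of $n$.
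\end{proof}

\begin{lem}\label{inj}
For $\mathbf t,\mathbf t'\in\Tc_1$, there is $j\ge0$ such that $\mathbf t\Omega^j$ and $\mathbf t'\Omega^j$ are equivalent.
\end{lem}
\begin{proof}
Let $g_i$ and $g_i'$ be lifts of the old letters as in condition \emph{ii)}. We first make them equal.

Fix $i\le b$ and $n\in N$. Append $\Omega$ to $\mathbf t$ and slide its block of copies of $n$ to the immediate left of the $i$-th old letter. This changes no lifted letter, since $[n]^d=1$. One move of the first kind now replaces $g_i$ by $[n]g_i[n]^{-1}$. Bring all the new letters back to the right by moves of the second kind, which leave the lifted old letters unchanged. We have conjugated $g_i$ by $[n]$ without altering the other lifts.

The $[n]$ generate the finite group $\Ub$, and $g_i'$ is $\Ub$-conjugate to $g_i$. So, after appending the same power of $\Omega$ to both tuples, we may assume that $g_i=g_i'$ for all $i$. Let $\mathbf v$ and $\mathbf v'$ be the two strings of new letters. By conditions \emph{i)} and \emph{ii)}, they define elements of $U$ with the same degree and the same image in $\Ub$. By~\eqref{determined}, these elements are equal.

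Let $\mathcal M$ be the monoid with generators $[n]$ and relations~\eqref{rel1} and~\eqref{rel2}. The element $\Omega$ is central in $\mathcal M$ and divisible by every generator, so the localization $\mathcal M[\Omega^{-1}]$ is the group $U$. Hence $\mathbf v\Omega^j=\mathbf v'\Omega^j$ in $\mathcal M$ for some $j$. Append one more copy of $\Omega$ and leave it untouched. Together with the old letters, it generates $H$. Each use of relation~\eqref{rel1} is then a move, and each use of relation~\eqref{rel2} is an equivalence by Lemma~\ref{blocks}.
\end{proof}

We can now conclude. By Lemma~\ref{surj}, every element of $\Tc_k$ is equivalent to $\mathbf t\Omega^{k-1}$ with $\mathbf t\in\Tc_1$. Since $\Tc_1$ is finite, Lemma~\ref{inj} shows that these tuples are all equivalent when $k$ is large. For a given $b$, there are only finitely many choices of $a$ and of the $\Kc_i$, so the bound on $k$ can be taken independent of them. This proves Theorem~\ref{thmCP}. \qed

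\section{Hurwitz spaces of marked covers}\label{hurwitz}

Let $K$ be a field with $\Kb\subset\C$ and let $H$ be a finite group. Let $\mathrm{Conf}_n$ be the $K$-variety of subsets of $\A^1$ with $n$ elements. We use the following standard theorem (\emph{cf.}~\cite{FV}, \cite{RW} and, for the marked version, \cite{Deb}, \S1.2).

\begin{thm}
There is a finite \'etale $K$-morphism $\mathrm{Hur}_{n,H}\to\mathrm{Conf}_n$ with the following properties.
\begin{enumerate}[\it i)]
\item The points of $\mathrm{Hur}_{n,H}(\Kb)$ correspond, $\Gamma_K$-equivariantly, to the pairs $(t,\psi)$, where $t\in\mathrm{Conf}_n(\Kb)$ and $\psi:\Gb\to H$ is a homomorphism unramified outside $t$.
\item Over $\C$, it is the covering whose fiber at $t$ is $\mathrm{Hom}(\pi_1(\P^1(\C)\setminus t,\infty),H)$. Standard generators identify this fiber with the set of $n$-tuples in $H$ with product $1$. The standard generators of the braid group act on consecutive entries by $(x,y)\mapsto(xyx^{-1},x)$.
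\end{enumerate}
\end{thm}

In the references, $\psi$ is required to ramify at every point of $t$. To obtain the version above, pull back the space with $n'$ branch points to the variety of pairs $t'\subset t$ with $|t'|=n'$, and take the disjoint union over $n'\le n$.

Now let $B\subset\A^1(\Kb)$ be a $\Gamma_K$-stable set with $b$ elements, and let $V$ be the $K$-variety of subsets of $\A^1\setminus B$ with $r$ elements. Let $\Hc$ be the pullback of $\mathrm{Hur}_{b+r,H}$ under the map $t\mapsto B\cup t$. Let $N$ be a normal subgroup of $H$ and $\varphi:\Gb\to H/N$ a homomorphism unramified outside $B$.

\begin{cor}\label{corhurwitz}
The $K$-variety $\Hc$ is smooth. The property that $\psi$ is surjective and the property that $\psi$ lifts $\varphi$ are both constant on its geometric components. Two points of the same fiber whose tuples are equivalent, the old letters being those attached to $B$, lie on the same geometric component.
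\end{cor}
\begin{proof}
The variety $\Hc$ is finite and \'etale over the smooth variety $V$. Parallel transport along a path in $V(\C)$ identifies the fundamental groups of the punctured spheres, compatibly with their maps to $\pi_1(\P^1(\C)\setminus B,\infty)$. This gives the second assertion.

A sequence of moves between two tuples defines a braid in which no two old strands cross. This braid becomes trivial when the new strands are forgotten. Forgetting the new points is a fibration of configuration spaces with fiber $V(\C)$, so the braid is represented by a loop in $V(\C)$. This gives the last assertion.
\end{proof}

\end{document}
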